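\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\C}{C_\infty}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Coex}{\mathrm{Coex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{coro}[theorem]{Corollary}

\title[A short proof of coexistence]{A short proof of coexistence in two-type
first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garet and Marchand on competition in
stationary first-passage percolation, on $\Zd$ or on the infinite Bernoulli
cluster: any two distinct sources coexist with positive probability, and with
positive probability two disjoint semi-infinite geodesics start from the
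origin. One construction gives both statements, for diffuse and for integer
passage times, under weaker assumptions. It only requires the existence of
directional speeds and a modification of the passage times along one segment.
\end{abstract}

\maketitle

\section{Introduction}

In the competition model of H\"aggstr\"om and Pemantle~\cite{HP}, two
infections start from distinct sites of $\Zd$ and travel with the same random
passage times. Each site belongs to the infection that gets there first. Then
\begin{itemize}
\item either one of the two territories is finite,
\item or both are infinite, and one speaks of \emph{coexistence}.
\end{itemize}
For independent exponential times on $\Z^2$, they showed that coexistence has
positive probability, and deduced that the tree of optimal paths from the
origin has two ends with positive probability. Garet and Marchand~\cite{GM}
proved both facts in every dimension $d\ge2$, for every pair of sources, and
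for a large class of stationary passage times, possibly with closed edges.
This is the theorem that we prove again here.

Their proof has two parts. An averaging argument first gives \emph{some} pair
of coexisting sources. The longer part moves the sources to prescribed
positions, by rebuilding the configuration in a large box while preserving the
balance between the two infections. This is done separately for diffuse and
for integer times. The integer case needs an estimate of shape theorem type,
B\'ezout's identity, and disjoint paths with a prescribed difference of
lengths.

Other proofs are known in narrower settings. Independently of~\cite{GM},
Hoffman~\cite{Hof} treated neighboring sources with Busemann functions and the
shape theorem, for absolutely continuous times having the symmetries of the
lattice. For exponential times, Deijfen and H\"aggstr\"om~\cite{DH07} found a
short argument based on records along an axis, which even shows that one site
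can survive against a half-line. Arbitrary sources are then reached by a
separate transfer result, such as that of~\cite{DH06}. We refer to~\cite{Ahl}
for later work on the link between coexistence and geodesics.

Our proof has no transfer step, and goes as follows. We draw a periodic lattice
path through the two given sources. In Section~3, we find two geodesics that
leave this path at distant points, and whose advantage over the rest of the
path grows \emph{linearly} with the distance. In Section~4, we join their
starting points by turning the segment between them into a corridor. By
periodicity, the corridor contains many translates of the pair of sources, and
we choose one \emph{after} the modification, halfway in travel time. The linear
advantage absorbs the remaining imbalance, so no passage time has to be tuned.

Several ingredients are borrowed. Exchanging a moving target for a moving
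source by stationarity comes from~\cite{HP}. The telescoping sum with Fatou's
lemma, and the isolation of a path by closing or slowing the adjacent edges,
come from~\cite{GM}. Records along a half-line come from~\cite{DH07}, which is
the work closest to Section~3. To our knowledge, the new points are the drift
in the definition of records, the periodic path through the sources, and the
late choice of the sources.

\section{Reminder on the model and on directional speeds}

\subsection*{Assumptions and construction}
The framework is that of~\cite{GM}. Let $d\ge2$ and $p\in(p_c(d),1]$. The edges
of $\Zd$ are open independently with probability $p$, and $\C$ is the unique
infinite open cluster. Independently, the edges receive times
$\eta_e\in[0,\infty)$ whose joint law $\S$ is stationary and ergodic. We assume
that $\sup_e\E\eta_e<\infty$ and that, for some $\alpha>1$ and $A,B>0$, we have
$\S(\sum_{e\in\Lambda}\eta_e\ge B|\Lambda|)\le A|\Lambda|^{-\alpha}$ for every
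finite non-empty set of edges $\Lambda$. These conditions only serve to quote
\eqref{int} and \eqref{lln} below. We write $\P$ for the law of the whole
configuration, and set $\tau_e=\eta_e$ if $e$ is open and $\tau_e=\infty$
otherwise.

\subsection*{The travel time}
All paths are simple. The time of a path $\gamma$ is
$\tau(\gamma)=\sum_{e\in\gamma}\tau_e$, and $d(x,y)$ is the infimum of the
times of the paths from $x$ to $y$. An open path is a \emph{geodesic} if each
of its finite subpaths realizes the travel time between its ends. For a
semi-infinite path, it is enough to check this on arbitrarily long initial
segments. The event $\Coex(x,y)$ occurs if the sets
$$\{z;\ d(x,z)<d(y,z)\}\quad\text{and}\quad\{z;\ d(y,z)<d(x,z)\}$$
are both infinite.

\subsection*{Directional speeds}
Let $u\in\Zd\setminus\{0\}$. By the ergodic theorem for Bernoulli percolation,
almost surely every half-line $\{v+ku;\ k\ge1\}$ meets $\C$. Denote by $v^+$
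its first point in $\C$. We quote only the results that define the time
constant, from \cite[Corollary~2.5 and Theorem~3.2]{GM04}: there is a semi-norm
$\mu$ such that, for every $u\ne0$,
\begin{gather}
\E\big[\1_{\{0\in\C\}}\,d(0,0^+)\big]<\infty,\label{int}\\
\lim_{k\to\infty,\ ku\in\C}\frac{d(0,ku)}{k}=\mu(u)
\quad\text{a.s. on }\{0\in\C\}.\label{lln}
\end{gather}
When $p=1$, these are just the finiteness of the mean and Kingman's
theorem.\footnote{In \cite{GM04} each translation is assumed ergodic, but
ergodicity of the whole group suffices. Kingman's theorem gives the limit in
\eqref{lln} without ergodicity. This limit is the same from any two starting
points $v,v'\in\C$, since $d(v+ku,v'+ku)$ is bounded along a subsequence by
Poincar\'e recurrence. It is therefore deterministic.}
Points outside $\C$ are at infinite distance from $\C$. So \eqref{lln},
translated to $v^+$, and the triangle inequality give, almost surely,
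\begin{equation}\label{lower}
\forall z\in\C\quad\forall v\in\Zd\qquad
\liminf_{k\to\infty}\frac{d(z,v+ku)}{k}\ge\mu(u).
\end{equation}

\section{Escape rays and a first coexistence result}

Fix $u\in\Zd$ with $\mu(u)>0$, an integer $N\ge1$, a sequence
$(\ell_i)_{i\in\Z}$ of sites and a number $\delta$ such that
$$\forall i\in\Z\quad\ell_{i+N}=\ell_i+u,
\qquad\text{and}\qquad 0<\delta<\mu(u)/N.$$

\begin{defi}
Let $\Gamma$ be an infinite open path starting from $\ell_i$, and let $t(z)$ be
the time along $\Gamma$ from $\ell_i$ to $z$. We call $\Gamma$ a \emph{left ray
at $i$} if, for every $j\ge i$,
\begin{equation}\label{ray}
\forall z\in\Gamma\qquad d(\ell_j,z)\ge t(z)+\delta|j-i|,
\end{equation}
and a \emph{right ray at $i$} if \eqref{ray} holds for every $j\le i$.
\end{defi}

Taking $j=i$ shows that a left ray is a geodesic. Taking $j>i$ shows that it
avoids $\ell_j$, and that $\ell_j$ reaches each of its points at least
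$\delta(j-i)$ later than $\ell_i$ does.

\begin{theorem}\label{rays}
Almost surely, there are left rays at arbitrarily negative indices, and right
rays at arbitrarily large indices.
\end{theorem}

The idea is that $d(z,\ell_j)-\delta j$ still grows linearly in $j$. Its
minimum over the future must then increase often, and it can only do so at a
record.

\begin{proof}
Say that $i$ is a \emph{record for} $z\in\C$ if
$$\forall j\ge i\qquad d(z,\ell_j)\ge d(z,\ell_i)+\delta(j-i).$$
Let $I$ be the event that each $i\in\Z$ is a record for only finitely many
$z\in\C$. It is invariant under translation by $u$. We first show that
$\P(I)=0$.

For $z\in\C$ and $k\ge0$, set
$$D_k(z)=\min_{j\ge kN}\big(d(z,\ell_j)-\delta j\big),\qquad
\Delta_k(z)=D_{k+1}(z)-D_k(z)\ge0,$$
and set $\Delta_k(z)=0$ for $z\notin\C$. By \eqref{lower}, applied to
$v=\ell_0,\dots,\ell_{N-1}$, these minima are attained and
\begin{equation}\label{growth}
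\liminf_{k\to\infty}D_k(z)/k\ge\mu(u)-\delta N>0.
\end{equation}
If $\Delta_0(z)>0$, then $D_0(z)$ is attained at some $i\in[0,N)$. This $i$ is
a record for $z$, and $\ell_i\in\C$. Moreover $\ell_i^+=\ell_j$ for some
$j\ge N$, so the triangle inequality gives
$\Delta_0(z)\le d(\ell_i,\ell_i^+)$. This has two consequences. On $I$, we have
$\Delta_0(-ku)=0$ for all large $k$. And for every $z$,
$$\Delta_0(z)\le\sum_{i=0}^{N-1}\1_{\{\ell_i\in\C\}}\,d(\ell_i,\ell_i^+),$$
which is integrable by \eqref{int}. Stationarity and dominated convergence now
give
$$\E[\1_I\,\Delta_k(0)]=\E[\1_I\,\Delta_0(-ku)]\longrightarrow0.$$
We average over $k$. The sum telescopes, so Fatou's lemma and \eqref{growth}
yield
$$0=\lim_{n\to\infty}\E\Big[\1_I\,\frac1n\sum_{k=0}^{n-1}\Delta_k(0)\Big]
\ge(\mu(u)-\delta N)\,\P(I\cap\{0\in\C\}).$$
By invariance, $\P(I\cap\{ku\in\C\})=0$ for every $k$, and hence $\P(I)=0$.

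Thus, almost surely, some $i$ is a record for distinct points $z_1,z_2,\dots$
of $\C$. Then $d(\ell_i,z_n)<\infty$, and we can choose a path $\gamma_n$ from
$\ell_i$ to $z_n$ with $\tau(\gamma_n)\le d(\ell_i,z_n)+1/n$. Along a
subsequence, $\gamma_n$ converges to an infinite open path $\Gamma$. Let
$z\in\Gamma$ and $j\ge i$. For large $n$ in the subsequence, $\gamma_n$ follows
$\Gamma$ up to $z$, so
$$d(\ell_i,z_n)+\delta(j-i)\le d(\ell_j,z_n)
\le d(\ell_j,z)+d(\ell_i,z_n)+\frac1n-t(z).$$
Cancelling $d(\ell_i,z_n)$ and letting $n\to\infty$ gives \eqref{ray}.

The set of indices at which there is a left ray is thus almost surely
non-empty. Its law is invariant under translation by $N$, so it almost surely
has no smallest element. For right rays, replace $\ell_i$ by $\ell_{-i}$ and
$u$ by $-u$.
\end{proof}

The next corollary is not used later. It contains Theorem~3.2 of~\cite{GM},
which requires no finite energy assumption.

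\begin{coro}
If $\mu(x)>0$, then $\P(\Coex(0,nx))>0$ for all large $n$, and almost surely
some pair of sites coexists.
\end{coro}

\begin{proof}
Take $\ell_i=ix$. A left ray at $i$ and a right ray at $j>i$ show that
$\Coex(ix,jx)$ occurs. Next, suppose that $0\in\C$ and that $\Gamma$ is a left
ray at $i$. As soon as $\delta(n-i)>d(0,ix)$, every point of $\Gamma$ is
strictly closer to $0$ than to $nx$. So the probability that $0\in\C$ and that
$0$ wins only finitely many sites against $nx$ tends to $0$. Using right rays
and a translation, the same holds with $0$ and $nx$ exchanged. Finally,
$\P(0,nx\in\C)\ge\P(0\in\C)^2>0$ by the FKG inequality.
\end{proof}

\section{Coexistence and two disjoint geodesics for arbitrary sources}

\subsection*{Assumptions}
Let $\mathcal F_e$ be the $\sigma$-algebra generated by $(\eta_f)_{f\ne e}$. We
assume that there is a constant $K$ such that, for every edge $e$,
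\begin{equation}\label{low}
\S(0<\eta_e\le K\mid\mathcal F_e)>0\quad\text{a.s.}
\end{equation}
If $p=1$, we also assume that, for every edge $e$ and every $M$,
\begin{equation}\label{high}
\S(\eta_e>M\mid\mathcal F_e)>0\quad\text{a.s.}
\end{equation}

\begin{theorem}\label{main}
Suppose that $\mu$ is not identically zero and that the above assumptions hold.
Let $x\ne y$ be points of $\Zd$. With positive probability,
\begin{enumerate}
\item $\Coex(x,y)$ occurs, and
\item there are two semi-infinite geodesics starting from $x$ that have only
$x$ in common.
\end{enumerate}
\end{theorem}

\subsection*{Examples}
The first two examples are the main theorems of~\cite{GM}. Both assume that
$\mu\not\equiv0$, and that \eqref{high} holds when $p=1$.

1. \emph{Diffuse times} \cite[Theorem~4.6]{GM}. Given the other edges, $\eta_e$
has no atom and is smaller than any $\varepsilon>0$ with positive probability.
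So \eqref{low} holds with $K=1$. The infection tree rooted at $0$ is the union
of the geodesics from $0$, and point (2) gives two edge-disjoint infinite
branches of this tree.

2. \emph{Integer times} \cite[Theorem~5.1]{GM}. The times lie in a set
$S\subset\Z_+$, unbounded if $p=1$, and each value in $S$ has positive
conditional probability. As $\mu\not\equiv0$, the set $S$ contains some $K>0$,
so \eqref{low} holds. The stronger integrability required in~\cite{GM} for this
case is not needed. Taking $S=\{1\}$ and $p<1$ gives the chemical distance.

3. Theorem~\ref{main} also covers laws outside both classes, for instance
independent times of the form $1+X$ with $X$ exponential.

\subsection*{The corridor}
We keep the notation of Section~3, and suppose that $(\ell_i)_{i\in\Z}$ is a
path. Fix $i$ and $j\ge i+2$. The \emph{corridor} is the path
$P=(\ell_i,\dots,\ell_j)$, and its \emph{interior} is
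$\{\ell_{i+1},\dots,\ell_{j-1}\}$. A \emph{side edge} is an edge that is not in
$P$ and has an endpoint in the interior. We consider configurations $\tau'$
such that
\begin{equation}\label{modif}
\begin{cases}
0<\tau'_e\le K&\text{if $e$ is an edge of $P$},\\
\tau'_e\ge\tau_e+K(j-i)&\text{if $e$ is a side edge},\\
\tau'_e=\tau_e&\text{otherwise.}
\end{cases}
\end{equation}
For $i\le k\le j$, let $a_k$ and $b_k$ be the $\tau'$-times along $P$ from
$\ell_k$ to $\ell_i$ and to $\ell_j$ respectively.

\begin{figure}[h]
\setlength{\unitlength}{1cm}
\begin{picture}(12,1.9)
\put(3,0.9){\line(1,0){6}}
\multiput(3.5,0.75)(0.5,0){11}{\line(0,1){0.3}}
\qbezier(3,0.9)(2.2,2.1)(1.5,1.1)\qbezier(1.5,1.1)(0.9,0.3)(0,0.9)
\qbezier(9,0.9)(9.8,2.1)(10.5,1.1)\qbezier(10.5,1.1)(11.1,0.3)(12,0.9)
\put(3,0.9){\circle*{0.14}}\put(9,0.9){\circle*{0.14}}
\put(5.5,0.9){\circle*{0.14}}\put(6.5,0.9){\circle*{0.14}}
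\put(2.85,0.3){$\ell_i$}\put(8.85,0.3){$\ell_j$}
\put(5.35,0.3){$x'$}\put(6.35,0.3){$y'$}
\put(0.4,1.1){$\Gamma^-$}\put(11.1,1.1){$\Gamma^+$}
\end{picture}
\caption{The corridor, drawn straight, with its side edges and the two rays.
The sources $x',y'$ are chosen last.}
\end{figure}

\begin{lemma}\label{corridor}
Suppose that $\tau$ has a left ray $\Gamma^-$ at $i$ and a right ray $\Gamma^+$
at $j$, and that $\tau'$ satisfies \eqref{modif}. Let $\Gamma_k^-$ go along $P$
from $\ell_k$ to $\ell_i$ and then follow $\Gamma^-$. Let $\Gamma_k^+$ go along
$P$ from $\ell_k$ to $\ell_j$ and then follow $\Gamma^+$. If
$|a_k-b_k|\le\delta(j-i)$, then $\Gamma_k^-$ and $\Gamma_k^+$ are geodesics for
$\tau'$ and have only $\ell_k$ in common.
\end{lemma}

\begin{proof}
Here $d$, and the times $t^\pm$ along $\Gamma^\pm$, refer to $\tau$. By
\eqref{ray}, each ray meets $P$ only at its starting point, so none of its
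edges is modified. The rays are disjoint, since a common point $z$ would
satisfy $t^+(z)\ge d(\ell_j,z)>t^-(z)$ and, symmetrically, $t^-(z)>t^+(z)$.

Let $z\in\Gamma^-$. The $\tau'$-time along $\Gamma_k^-$ up to $z$ is
$a_k+t^-(z)$. We show that no path $\gamma$ from $\ell_k$ to $z$ is faster.

Suppose that $\gamma$ uses a side edge. The part of $\gamma$ after its last
visit to $P$ has $\tau$-time at least $t^-(z)$ by \eqref{ray}, and
$\tau'\ge\tau$ on this part. The side edge, whether it lies in this part or
before it, adds at least $K(j-i)\ge a_k$. Hence
$\tau'(\gamma)\ge a_k+t^-(z)$.

Suppose that $\gamma$ uses no side edge. Being simple, it runs along $P$ from
$\ell_k$ to one of the ends (possibly in zero steps), and never visits the
interior afterwards. Its remaining edges are unmodified, so by \eqref{ray},
\begin{align*}
\tau'(\gamma)&\ge\min\big(a_k+d(\ell_i,z),\ b_k+d(\ell_j,z)\big)\\
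&\ge\min\big(a_k,\ b_k+\delta(j-i)\big)+t^-(z)=a_k+t^-(z).
\end{align*}
Thus $\Gamma_k^-$ is a geodesic for $\tau'$, and by symmetry so is
$\Gamma_k^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After translating and reversing some axes, we can suppose that $x=0$ and that
$y$ has non-negative coordinates. Let $e_1,\dots,e_d$ be the canonical basis.
As $\mu$ is a non-zero semi-norm, some $u\in\{y,y+e_1,\dots,y+e_d\}$ satisfies
$\mu(u)>0$. Set $r=\|y\|_1$ and $N=\|u\|_1$. Draw a path with steps in
$\{e_1,\dots,e_d\}$ from $\ell_0=0$ through $\ell_r=y$ to $\ell_N=u$, and
extend it by $\ell_{k+N}=\ell_k+u$. The resulting path is simple, because the
coordinates of $\ell_k$ sum to $k$. Take $\delta=\mu(u)/(2N)$.

By Theorem~\ref{rays}, there are deterministic indices $i,j$ with
$$j-i\ge\max(2N,\ 5KN/\delta)$$
such that, with positive probability, $\tau$ has a left ray at $i$ and a right
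ray at $j$.

Now resample the edges of $P$ and the side edges, one at a time. Each receives
a new state and a new time, drawn from their conditional law given the current
configuration of all the other edges. Every step preserves $\P$, so the final
configuration $\tau'$ has the same law as $\tau$. At every step, almost surely,
the new value has positive conditional probability of satisfying \eqref{modif}.
For an edge of $P$, this is \eqref{low}. For a side edge, it is \eqref{high} if
$p=1$, and if $p<1$ it is enough to close the edge. So with positive
probability, the pair $(\tau,\tau')$ is as in Lemma~\ref{corridor}. We work on
this event.

As $k$ goes from $i$ to $j$, the difference $a_k-b_k$ goes from a negative to a
positive value, by steps of size at most $2K$. So $|a_h-b_h|\le K$ for some
$h$. The interval $[i,j]\cap[h-2N,h+2N]$ has length at least $2N$, so it
contains $[q,q+N]$ for some multiple $q$ of $N$. For $k\in[q,q+N]$,
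$$|a_k-b_k|\le K+4KN\le\delta(j-i).$$
Lemma~\ref{corridor} therefore applies at both points
$$x'=\ell_q\qquad\text{and}\qquad y'=\ell_{q+r}=\ell_q+y.$$
In the configuration $\tau'$, the geodesic $\Gamma^-_{q+r}$ starts from $y'$
and passes through $x'$ after a positive time. Hence every point of $\Gamma^-$
is strictly closer to $x'$ than to $y'$. Likewise, $\Gamma_q^+$ starts from
$x'$ and passes through $y'$, so every point of $\Gamma^+$ is strictly closer
to $y'$. Thus $\Coex(x',y')$ occurs in $\tau'$. Moreover, $\Gamma_q^-$ and
$\Gamma_q^+$ are geodesics from $x'$ with no other common point.

The index $q$ takes finitely many values, and $\tau'$ has the same law as
$\tau$. So for some deterministic multiple $q$ of $N$, properties (1) and (2)
hold for the pair $(\ell_q,\ell_q+y)$ with positive $\P$-probability. By
stationarity, the same is true for $(0,y)$.
\end{proof}

\end{document}
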